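# A short proof that MEMS touchdown avoids the zeros of the permittivity and the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-S. Guo and Ph. Souplet proved that the solution of the parabolic MEMS problem cannot touch down at an interior zero of the permittivity profile. We give a one-page proof, using one explicit subsolution of the linearized equation and a touching paraboloid. The same subsolution gives the type I estimate up to the boundary. It follows that touchdown never occurs on the boundary, which answers a question left open by Guo–Souplet and Esteve–Souplet.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain of class $C^{2+\nu}$ for some $\nu>0$. Let $p>0$, and let $f\ge0$ be Hölder continuous on $\overline\Omega$, with $f\not\equiv0$. Let $u$ be the maximal classical solution of

$$
\begin{cases}
u_t=\Delta u+f(x)(1-u)^{-p} & \text{in } \Omega\times(0,T),\\
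u=0 & \text{on } \partial\Omega\times(0,T),\\
u(\cdot,0)=0 & \text{in }\Omega .
\end{cases}
\tag{1}
$$

Then $0\le u<1$. We assume throughout that the maximal existence time $T$ is finite. A point $x_0\in\overline\Omega$ is a *touchdown* (or *quenching*) *point* if $u(x_j,t_j)\to1$ for some $x_j\to x_0$ and $t_j\uparrow T$. These points form a closed set $\mathcal Q$.

**Theorem 1** (Guo–Souplet [6]). *If $x_0\in\Omega$ and $f(x_0)=0$, then $x_0\notin\mathcal Q$.*

### Previous work

For $p=2$ and $f=\lambda|x|^m$, Theorem 1 was conjectured on the basis of the numerical work of Y. Guo, Pan and Ward [8]. Ghoussoub and Y. Guo [4] and Y. Guo [7] obtained the conclusion for $p=2$ under the assumption that $\mathcal Q$ is a compact subset of $\Omega$. That assumption was verified in [7] when $\Omega$ is convex and $f$ is nonincreasing towards the boundary.

Guo and Souplet removed the assumption. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. They first prove the weighted type I estimate

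$$
1-u(x,t)\ge\gamma\,\delta(x)\,(T-t)^{1/(p+1)}
\tag{2}
$$

by applying the maximum principle to $u_t-\varepsilon a(x)h(u)$. The weight $a$ is built from a harmonic function on $\Omega$ minus a ball on which $f>0$. The argument uses Hopf's lemma, absorbs mixed gradient terms, and splits space-time into three regions. Theorem 1 is then deduced from (2) by constructing a nonlinear parabolic supersolution.

Esteve and Souplet [1, 2] refined this scheme to treat points where $f$ is small and to obtain quantitative bounds. All earlier proofs of Theorem 1 known to me follow it.

In [6], boundary touchdown is excluded if $p<1$ or $f=o(\delta^{p+1})$. In [1], it is excluded if $f$ is suitably small near $\partial\Omega$. Both papers state the general case as an open problem, even for boundary points at which $f$ vanishes. I know of no later solution.

### What is new

Section 2 gives a complete proof of Theorem 1. It needs no spatial weight, Hopf lemma, splitting into regions, type I estimate or nonlinear supersolution.

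Because there is no weight, its one lemma holds uniformly up to the boundary. In Section 3 this gives the following new result, which is not used in the proof of Theorem 1.

**Theorem 2.**

*(a) There is $\gamma>0$ such that $1-u(x,t)\ge\gamma\,(T-t)^{1/(p+1)}$ on $\overline\Omega\times[0,T)$.*

*(b) No point of $\partial\Omega$ is a touchdown point. Hence $\mathcal Q$ is a compact subset of $\Omega$.*

Part (a) implies (2), since $\delta$ is bounded. Thus all three theorems of [6] are recovered, two of them in stronger form.

### Ideas taken from earlier work

Comparing $u_t$ with a small multiple of the nonlinearity is the method of Friedman and McLeod [3], applied to quenching in [5]. Adding a positive lower-order term to the nonlinearity comes from [6], and the choice of a constant for that term comes from [1]. The idea of turning a lower bound for $u_t$ into an elliptic inequality near a zero of $f$ goes back, as far as I know, to [4, 7]. Integrability in time of the source term, used here for Theorem 2(b), was exploited in [1].

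The new ingredient is the function $H$ in (5), which has the right sign on the boundary without any cutoff.

## 2. Proof of Theorem 1

Put

$$
v=1-u\in(0,1],\qquad \mathcal L=\partial_t-\Delta-p f v^{-p-1}.
$$

Then $v_t-\Delta v=-fv^{-p}$, and $v=1$ on $\partial\Omega$. For each $T'<T$, the coefficient $pfv^{-p-1}$ is bounded on $\overline\Omega\times[0,T']$, so the weak and strong maximum principles apply to $\mathcal L$.

We use the standard facts that $u_t\in C^{2,1}(\Omega\times(0,T))\cap C(\overline\Omega\times(0,T))$ and

$$
\mathcal Lu_t=0,\qquad u_t>0\qquad\text{in }\Omega\times(0,T).
\tag{3}
$$

The regularity and the equation follow from Schauder estimates for $u$ and its difference quotients in $t$. Since $u(\cdot,h)\ge0=u(\cdot,0)$, comparison gives $u(\cdot,t+h)\ge u(\cdot,t)$, so $u_t\ge0$. If $u_t$ vanished at an interior point $(x_1,t_1)$, the strong maximum principle would give $u_t\equiv0$ for $0<t\le t_1$. Then $u\equiv0$ for those times, contradicting $f\not\equiv0$.

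**Lemma.** *There are $\varepsilon>0$ and $t_0\in(0,T)$ such that*

$$
u_t\ge\varepsilon\,(v^{-p}-2)\qquad\text{on }\overline\Omega\times[t_0,T).
\tag{4}
$$

*Proof.* Let $M=3^{p+1}\|f\|_\infty$ and

$$
H=v^{-p}-3v+1+M(T-t).
\tag{5}
$$

The equation for $v$ gives

$$
\begin{aligned}
\mathcal L(v^{-p})&=-p(p+1)v^{-p-2}|\nabla v|^2\le0,\\
\mathcal L(-3v)&=3(p+1)fv^{-p},\\
\mathcal L\bigl(1+M(T-t)\bigr)&\le-M-pfv^{-p-1}.
\end{aligned}
$$

On $s>0$, the function $3(p+1)s^p-ps^{p+1}$ has its maximum $3^{p+1}$ at $s=3$. Adding the three lines and taking $s=1/v$, we get

$$
\mathcal LH\le f\,\bigl[3(p+1)v^{-p}-pv^{-p-1}\bigr]-M\le0 .
$$

Fix $t_0\in(0,T)$ with $M(T-t_0)<1$. Then

$$
H=-1+M(T-t)<0=u_t\qquad\text{on }\partial\Omega\times[t_0,T).
$$

In particular, $\{x\in\overline\Omega: H(x,t_0)\ge0\}$ is a compact subset of $\Omega$. Since $u_t(\cdot,t_0)>0$ on this set, there is $\varepsilon>0$ such that $u_t(\cdot,t_0)\ge\varepsilon H(\cdot,t_0)$ on $\overline\Omega$.

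As $\mathcal L(u_t-\varepsilon H)\ge0$, the maximum principle gives $u_t\ge\varepsilon H$ on $\overline\Omega\times[t_0,T)$. Finally, $H\ge v^{-p}-2$ because $v\le1$. ∎

*Proof of Theorem 1.* Choose $r\in(0,1)$ so that $B=B(x_0,r)$ satisfies $\overline B\subset\Omega$ and $f\le\varepsilon/2$ on $B$. By (4),

$$
\Delta v=fv^{-p}-u_t\le2\varepsilon-\frac\varepsilon2\,v^{-p}\qquad\text{in }B\times[t_0,T).
$$

Hence there is $k\in(0,1)$ such that, in $B\times[t_0,T)$,

$$
v\le k\quad\Longrightarrow\quad\Delta v<-2n .
\tag{6}
$$

Let $\varphi(x)=k(r^2-|x-x_0|^2)$ and fix $t\in[t_0,T)$. We claim that $v(\cdot,t)>\varphi$ on $\overline B$. This holds on $\partial B$, where $\varphi=0$. If it failed in $B$, then $v(\cdot,t)-\varphi$ would have a nonpositive interior minimum. At that point $v\le\varphi\le k$ and $\Delta v\ge\Delta\varphi=-2nk>-2n$, contradicting (6).

Therefore $1-u\ge\frac34kr^2$ on $B(x_0,r/2)\times[t_0,T)$, and $x_0\notin\mathcal Q$. ∎

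## 3. Proof of Theorem 2

**(a)** Suppose that $t\ge t_0$ and $v^p(x,t)\le1/4$. Since $v$ is nonincreasing in time, $v^p(x,\cdot)\le1/4$ on $[t,T)$. On this interval, (4) gives

$$
-\partial_t\bigl(v^{p+1}\bigr)=(p+1)v^pu_t\ge(p+1)\,\varepsilon\,(1-2v^p)\ge\frac\varepsilon2 .
$$

Integrating and using $v>0$, we obtain $v^{p+1}(x,t)\ge\frac\varepsilon2(T-t)$.

At all remaining points, either $t<t_0$ or $v^p>1/4$, so $v$ is bounded below by a positive constant. Since $T<\infty$, this proves (a).

**(b)** By (a),

$$
u_t-\Delta u\le g(t):=\|f\|_\infty\,\gamma^{-p}\,(T-t)^{-p/(p+1)} .
$$

The function $g$ is integrable on $(0,T)$, so we can choose $t_1\in(0,T)$ with $\int_{t_1}^Tg\le\frac12$.

Let $z$ solve the heat equation in $\Omega\times(t_1,\infty)$, with $z=0$ on $\partial\Omega$ and $z(\cdot,t_1)=u(\cdot,t_1)$. Then $z$ is continuous on $\overline\Omega\times[t_1,T]$. The maximum principle gives

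$$
u(x,t)\le z(x,t)+\int_{t_1}^tg(\tau)\,d\tau\le z(x,t)+\frac12
\qquad\text{on }\overline\Omega\times[t_1,T).
$$

If $x_0\in\partial\Omega$, then $z(x,t)\to0$ as $(x,t)\to(x_0,T)$. Hence $\limsup_{(x,t)\to(x_0,T)} u(x,t)\le\frac12$, and $x_0\notin\mathcal Q$. Since $\mathcal Q$ is closed and bounded, it is a compact subset of $\Omega$. ∎

## 4. Remarks

**Why $H$ works.** The classical Friedman–McLeod function $v^{-p}$ is a subsolution for $\mathcal L$. It cannot be used directly, because it is positive on $\partial\Omega$, where $u_t=0$. Multiplying it by a cutoff repairs this, but creates error terms that carry no factor $f$. These are hard to absorb where $f$ vanishes, which is why the weight in [6] needs a careful construction.

Subtracting $3v$ repairs the boundary sign at the cost of a single error term, $3(p+1)fv^{-p}$. The constant $1$ contributes $-pfv^{-p-1}$, which carries the same factor $f$ and is more singular. The sum is therefore bounded above, wherever the zeros of $f$ may lie. The term $M(T-t)$ cancels this bound, and for $t$ near $T$ it is too small to affect the boundary sign.

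**Other initial data.** It is remarked in [6] that the results there extend to $C^2$ initial data $u_0$ with $0\le u_0<1$, $u_0=0$ on $\partial\Omega$, and $\Delta u_0+f(1-u_0)^{-p}\ge0$. Our proofs cover this case too. Comparison again gives $u\ge0$ and $u_t\ge0$. Since $T<\infty$, we have $u_t\not\equiv0$, so the strong maximum principle gives $u_t(\cdot,t)>0$ in $\Omega$ for all $t$ close to $T$. With $t_0$ chosen in that range, the Lemma and both theorems follow as before.
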